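# Power-law interactions among itinerant atoms at the optimal range of a local mediator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons or matter waves hopping on a lattice can transmit forces between cold atoms, at the price of retardation and loss. In this article, we determine this price for every power law $r^{-\alpha}$, $\alpha>0$, in one, two and three dimensions. Let $S$ be the hopping rate of the mediator divided by the sum of the interaction strength and the loss rate. First, we construct a static, nearest-neighbor mediator with polylogarithmically many bands that reproduces the many-atom dynamics with error of order $S^{-1}+\xi_S^{-\alpha}$, independently of the lattice size. The range $\xi_S$ scales as $S$, $S/\sqrt{\ln S}$ and $S^{2/3}$ in dimensions $d=1,2,3$. Second, we prove that no local, number-conserving linear mediator does better, even with arbitrarily many modes and arbitrary time-dependent driving. The two bounds match up to constants, except for one logarithm at $\alpha=\max(1,d/2)$. For the three-dimensional Coulomb repulsion the optimal error is $S^{-2/3}$, whereas band-edge mediators cannot improve on $S^{-1/2}$.

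**Keywords:** Analog quantum simulation, long-range interactions, optical lattices, photonic baths

## 1 Introduction

Atoms in optical lattices naturally interact only when they share a site, while problems in chemistry and condensed matter involve forces that decay as a power of the distance. The review [1] classifies the mechanisms that can supply such forces by their scaling and strength. Dipoles have a fixed exponent, cavities couple all atoms, and photonic crystals give an exponential decay. The review identifies the Coulomb repulsion between moving atoms as the main missing ingredient of analog chemistry simulators. An existing proposal obtains it from a Mott insulator assisted by a global cavity mode [2,3].

Several routes toward power laws with a purely local medium are known. A drive tuned near a band edge gives an exponentially screened interaction [4,5], and several such terms can imitate a power law over a finite window [4,6]. In one dimension, a fixed periodic medium with finitely many bands gives only sums of exponentials [6]. Dirac and Weyl points give algebraic tails, with exponents and angular patterns set by the band structure [7–9]. Trade-offs between range and strength have been studied in particular structures [10,11], and Coulomb dynamics has been derived rigorously for particles coupled to a massless relativistic field [12]. To our knowledge, the best accuracy that a local lattice medium can reach for a prescribed power law has not been determined.

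Here we determine it for all linear, number-conserving media, and we give a static design that attains it. We use several known ideas. These are the polaron transformation [13], the expansion of power laws in Gaussians [14] and of Gaussians in damped waves [15], and the embedding of a non-Hermitian matrix in a Hermitian one [16]. The advantage of a Dirac-like dispersion over a quadratic one has a counterpart in quantum spatial search [17]. Our lower bound uses the capacity of a lattice site, and an electrostatic argument has recently settled the optimal search time in two dimensions [18].

In Sec. 2, we define the model and state the results. In Sec. 3, we construct the mediator, and in Sec. 4 we prove the lower bounds. In Sec. 5, we apply the results to chemistry-related Hamiltonians and spin models. In Sec. 6, we discuss what remains open.

## 2 Long-range interactions from a local mediator

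### 2.1 Model

Consider $N$ bosonic or fermionic atoms on $\mathbb Z^d$, with $d\in\{1,2,3\}$ and $\hbar=1$. The target is the extended Hubbard model

$$
H_U=H_{\rm a}+\frac12\sum_{x,y}U(x-y)\,n_xn_y,\qquad H_{\rm a}=-J\sum_{\langle x,y\rangle}c_x^\dagger c_y+W. \tag{1}
$$

Here $J\ge0$, $U(r)=U_1|r|^{-\alpha}$ with $U_1>0$ and $|r|$ the Euclidean distance, and $U(0)=0$. Spin indices are implicit. The term $W$ is any bounded Hamiltonian that does not move the atoms, such as a nuclear potential plus a contact interaction.

In the simulator, each site $x$ also carries a set of bosonic modes, with one-particle space $\mathfrak h_x$. The Hamiltonian is

$$
H=H_{\rm a}+\sum_{x,y}a_x^\dagger h_{xy}a_y+\sum_x n_x\left[a^\dagger(g_x)+a(g_x)\right],\qquad g_x\in\mathfrak h_x. \tag{2}
$$

The last term describes, for example, a pump that an atom scatters into the local modes. The Hermitian matrix $h$ is written in the frame of the pump, so its eigenvalues can have either sign. Every mode loses particles at a rate $\kappa\ge0$ through the usual Lindblad term, and the modes start in the vacuum.

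We call $(h,g)$ a **local mediator with hopping $\Lambda$** if $h_{xy}=0$ for $|x-y|>1$ and $\|h_{xy}\|\le\Lambda$ for $|x-y|=1$. Both $h$ and $g$ may vary in space and, piecewise continuously, in time. The on-site blocks $h_{xx}$ and the couplings $g_x$ must be uniformly bounded, but the bound is arbitrary. The number of modes per site is unrestricted, so media that extend into additional spatial directions are included.

The simulation error is

$$
\varepsilon(t)=\sup_\rho\left\|\rho_{\rm a}(t)-e^{-iH_Ut}\rho\,e^{iH_Ut}\right\|_1,
$$

where $\rho_{\rm a}(t)$ is the reduced state of the atoms for the initial state $\rho$.

### 2.2 Main results

Set

$$
T=\frac1{U_1},\qquad S=\frac{\Lambda}{U_1+\kappa},
$$

and assume $S\ge2$. Without loss, $S$ is the factor by which the simulated interaction is slower than the mediator. When loss dominates, it is the number of hops within a mediator lifetime. For $\xi\ge1$, define

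$$
R(\xi)=\begin{cases}\xi&d=1,\\ 1+\ln\xi&d=2,\\ 1&d=3,\end{cases}\qquad \tau(\xi)=\sqrt{\xi^dR(\xi)}.
$$

Up to constants, $R(\xi)$ is the electrical resistance of the lattice between a site and distance $\xi$. Let $\xi_S$ solve $\tau(\xi_S)=S$, and put

$$
\mathcal E(S)=S^{-1}+\xi_S^{-\alpha},\qquad \alpha_c=\max(1,d/2).
$$

Throughout, $C$ and $c$ denote positive constants that depend only on $\alpha$ and $d$.

**Theorem 1 (construction).** There is a static, translation-invariant local mediator with hopping $\Lambda$ and at most $C(\ln S)^{1+3d/2}$ modes per site such that, for all $N$, $J$, $W$ and $t\ge0$,

$$
\varepsilon(t)\le CN^2\left[(1+Jt)^2+U_1t\right]\mathcal E(S)\times\begin{cases}1&\alpha\ne\alpha_c,\\ \ln S&\alpha=\alpha_c.\end{cases}
$$

Its detunings and couplings are at most $C\Lambda$.

A mediator meant to serve for all $J$ and $W$ must in particular work for two motionless atoms. This test already shows that Theorem 1 is optimal.

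**Theorem 2 (limit).** Let $N=2$ and $J=W=0$. Every local mediator with hopping $\Lambda$ satisfies

$$
\sup_{t\le T}\varepsilon(t)\ge c\,\mathcal E(S).
$$

If $0<\kappa\le\Lambda/2$, the error at the final time alone satisfies $\varepsilon(T)\ge c\,\mathcal E(\Lambda/\kappa)$.

Thus, when $\kappa\ge U_1$, even pulse sequences that only need to be accurate at time $T$ cannot improve the scaling.

For comparison, we call a mediator **band-edge** if it is static and consists of finitely many independent bands

$$
\omega_j(q)=\Delta_j-2t_j\sum_{\mu=1}^{d'}\cos q_\mu,\qquad |t_j|\le\Lambda,\quad d'\ge d,
$$

none of which changes sign, each with a uniform coupling $g_j$. This is the tight-binding model behind the sum-of-exponentials designs [6].

**Theorem 3 (band edges).** Let $N=2$ and $J=W=0$. Every band-edge mediator satisfies $\sup_{t\le T}\varepsilon(t)\ge cS^{-\alpha/2}$.

Theorem 1 therefore improves on all band-edge mediators by a power of $S$ whenever $\alpha<2$.

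## 3 Engineering the mediator

In this section, mediators are static and translation invariant. They are described by a Bloch matrix $h(q)$, invertible for all $q\in[-\pi,\pi]^d$, and a coupling vector $g$. We write $\langle\cdot\rangle$ for the average over $q$, and $\hat f(q)=\sum_rf(r)e^{-iq\cdot r}$. The induced potential $V$ and the number $p$ of mediator particles that dress one atom are

$$
\hat V(q)=-2g^\dagger h(q)^{-1}g,\qquad p=\left\langle\|h(q)^{-1}g\|^2\right\rangle .
$$

All potentials below are real and even. When independent mediators are stacked, $V$ and $p$ add, and the hopping is the largest of the individual ones.

### 3.1 Dynamics of the dressed atoms

The first step reduces the many-body error to $V$ and $p$. It requires no lower bound on the band gap, which matters because our gaps can be as small as the atomic energy scales.

**Lemma 1.** For any such mediator,

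$$
\varepsilon(t)\le CN^2\left\{p\left[(1+Jt)^2+\kappa t\right]+t\,\|V-U\|_\infty\right\}.
$$

*Proof.* We may assume $N^2p\le1$, since $\varepsilon\le2$. Let $h_\kappa=h-i\kappa/2$, and let $H_\kappa$ be Eq. (2) with $h$ replaced by $h_\kappa$. It generates the no-jump evolution $\mathcal U(t)=e^{-iH_\kappa t}$, which is a contraction. Let $\iota$ be the isometry $\psi\mapsto\psi\otimes|0\rangle$, and set $\Pi=1-\iota\iota^\dagger$.

Put $\phi_x=h_\kappa^{-1}g_x$, so that $\|\phi_x\|^2\le p$, and define

$$
Z=\exp\Big[-\sum_xn_xa^\dagger(\phi_x)\Big]\iota,\qquad H_{\rm e}=H_{\rm a}-\sum_{x,y}\langle g_x,h_\kappa^{-1}g_y\rangle n_xn_y .
$$

The range of $Z$ lies in the domain of the mediator number operator. Acting on $Z$, the term $a^\dagger h_\kappa a$ cancels the creation part of the coupling, and the annihilation part gives the interaction in $H_{\rm e}$. Hence $H_\kappa Z=(H_{\rm e}\otimes1)Z$ exactly, that is,

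$$
H_\kappa Z=ZH_{\rm e}+K,\qquad K=(H_{\rm e}\otimes 1)Z-ZH_{\rm e},\qquad \iota^\dagger K=0 .
$$

We need two estimates. First,

$$
\|Z-\iota\|\le\eta:=(e^{N^2p}-1)^{1/2}\le N\sqrt{2p}.
$$

Second, only tunneling contributes to $K$. In first quantization, tunneling is $-J$ times a sum of $2dN$ unitary shifts, each of which changes $\sum_xn_x\phi_x$ by at most $2\sqrt p$. For $\|\phi\|\le1$ we have $\|a^\dagger(\delta)e^{-a^\dagger(\phi)}|0\rangle\|\le\sqrt{2e}\,\|\delta\|$. Therefore

$$
\|K\|\le\nu:=10\,dJN\sqrt p .
$$

Replacing $h_\kappa$ by $h_\kappa^\dagger$ gives $\tilde Z$ and $\tilde K$ with the same bounds and with $H_\kappa^\dagger\tilde Z=\tilde ZH_{\rm e}^\dagger+\tilde K$.

The evolution $u(t)=e^{-iH_{\rm e}t}$ is also a contraction. Duhamel's formula gives $\|\mathcal U(t)Z-Zu(t)\|\le\nu t$, and so

$$
\|\Pi\,\mathcal U(t)\iota\|\le2\eta+\nu t .
$$

Since $\tilde Z^\dagger\iota=1$ and $\tilde K^\dagger=\tilde K^\dagger\Pi$, a second application gives

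$$
\iota^\dagger\mathcal U(t)\iota-u(t)=-(\tilde Z-\iota)^\dagger\Pi\,\mathcal U(t)\iota-i\int_0^tu(t-s)\tilde K^\dagger\Pi\,\mathcal U(s)\iota\,ds .
$$

The right-hand side has norm at most $(2\eta+\nu t)^2$.

By the resolvent identity, $\|H_{\rm e}-H_U\|\le\frac12N^2(\kappa p+\|V-U\|_\infty)$. Thus $\iota^\dagger\mathcal U(t)\iota$ differs from $e^{-iH_Ut}$ by at most

$$
\delta=(2\eta+\nu t)^2+\tfrac12N^2t\,(\kappa p+\|V-U\|_\infty).
$$

This operator is one Kraus operator of the atomic channel. The remaining ones have total probability at most $2\delta$, so $\varepsilon(t)\le4\delta$. ∎

It remains to produce the power law with as small a dressing $p$ as possible.

### 3.2 An asymmetric Lieb lattice

Fix $\xi\ge1$, and abbreviate $\tau=\tau(\xi)$ and $R=R(\xi)$. Note that $\xi\le\tau\le\xi^2$. Place one mode on each vertex and one on each edge of $\mathbb Z^d$, with Bloch matrix

$$
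L(q)=\begin{pmatrix}1/\tau&D(q)^\dagger\\ D(q)&-(\tau/\xi^2)\,\mathbb 1_d\end{pmatrix},\qquad D_\mu(q)=1-e^{iq_\mu}. \tag{3}
$$

Let $\lambda=\|D\|^2$ be the symbol of $-\Delta$, where $\Delta$ is the lattice Laplacian, and let $Y=(1+\xi^2\lambda)^{-1}$. The matrix $L$ is invertible. If $e_0$ denotes the vertex mode, direct multiplication shows that

$$
L^{-1}e_0=Y\begin{pmatrix}\tau\\ \xi^2D\end{pmatrix}. \tag{4}
$$

Since $\lambda\ge4|q|^2/\pi^2$ and $d\le3$, we have $\langle Y^2\rangle\le C\xi^{-d}$ and $\xi^4\langle\lambda Y^2\rangle\le\xi^2\langle Y\rangle\le CR$. Consequently,

$$
\tau^2\langle Y^2\rangle\le CR,\qquad\left\langle\|L^{-1}e_0\|^2\right\rangle\le CR. \tag{5}
$$

The product of the two detunings in Eq. (3) fixes the range $\xi$. Their ratio is chosen to balance the vertex and edge populations.

We write $\mathcal Y$ for the real-space kernel of $Y$, which is that of $(1-\xi^2\Delta)^{-1}$. It is nonnegative and sums to one.

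### 3.3 Shaping the interaction

The Lieb lattice spreads a point source over a distance $\xi$. We now insert filters between two copies of it. For $s\in\mathbb C^d$ with $\operatorname{Re}s_\mu=1$, define the damped wave

$$
w_s(r)=\prod_\mu e^{-s_\mu|r_\mu|/\xi}.
$$

**Lemma 2.** For each $\gamma\in\mathbb C$, there is a mediator with hopping $\Lambda$ and $8d+4$ modes per site such that

$$
V=\mathcal Y*\mathcal Y*\operatorname{Re}(\gamma w_s),\qquad p\le C\,|\gamma|\,\frac\tau\Lambda\prod_\mu|s_\mu| .
$$

*Proof.* Put $\rho_\mu=e^{-s_\mu/\xi}$, and let $B_1,\dots,B_{2d}$ be the functions $\xi(1-\rho_\mu e^{\pm iq_\mu})$. They obey $|B_i|\ge\xi(1-e^{-1/\xi})\ge1/2$. Summing geometric series gives

$$
\hat w_s=\frac{\prod_\mu\xi^2(1-\rho_\mu^2)}{\prod_iB_i},\qquad |1-\rho_\mu^2|\le\frac{2|s_\mu|}\xi. \tag{6}
$$

Let $A(q)$ be the block lower-bidiagonal matrix with diagonal blocks

$$
L,\quad B_1/\tau,\quad\dots,\quad B_{2d}/\tau,\quad L .
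$$

Each block is linked to the preceding one by a single entry $-1/\tau$, attached to the vertex mode in the case of $L$. This matrix is invertible, has size $4d+2$, and has nearest-neighbor coefficients of norm at most one. Denote the vertex modes of the first and last blocks by $e_{\rm in}$ and $e_{\rm out}$.

By Eq. (4) and forward substitution, the successive blocks of $A^{-1}e_{\rm in}$ are

$$
L^{-1}e_0,\quad\frac{\tau Y}{B_1},\quad\dots,\quad\frac{\tau Y}{B_1\cdots B_{2d}},\quad\frac{Y\,L^{-1}e_0}{B_1\cdots B_{2d}} .
$$

Hence $e_{\rm out}^\dagger A^{-1}e_{\rm in}=\tau Y^2/\prod_iB_i$, and Eq. (5) gives $\langle\|A^{-1}e_{\rm in}\|^2\rangle\le CR$. Backward substitution gives the same bound for $(A^\dagger)^{-1}e_{\rm out}$.

Now take

$$
h=\Lambda\begin{pmatrix}0&A^\dagger\\A&0\end{pmatrix},\qquad g=\begin{pmatrix}\bar v\,e_{\rm out}\\ v\,e_{\rm in}\end{pmatrix},\qquad v^2=-\frac{\Lambda\gamma}{4\tau}\prod_\mu\xi^2(1-\rho_\mu^2).
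$$

Then

$$
\hat V=-\frac4\Lambda\operatorname{Re}\left(v^2\,e_{\rm out}^\dagger A^{-1}e_{\rm in}\right)=Y^2\operatorname{Re}(\gamma\hat w_s).
$$

This is the claimed potential, because $w_s$ is even. Finally, $p\le C|v|^2R/\Lambda^2$, and the bound follows from Eq. (6) and $\xi^dR/\tau=\tau$. ∎

A small number of these units reproduces any sufficiently smooth profile of width $\xi$.

**Lemma 3.** Let $\xi$ and $P$ be positive integers, and let $\psi:\mathbb Z^d\to\mathbb R$ be bounded and even in each coordinate. Set $f=(1-\xi^2\Delta)^2\psi$ and $F(r)=e^{\sum_\mu r_\mu/\xi}f(r)$. Suppose that

$$
|F(r)|\le Ce^{-2|r|_1/\xi},\qquad|\hat F(q)|\le C\xi^de^{-\xi^2|q|^2/2}\quad\text{on }[-\pi,\pi]^d. \tag{7}
$$

Then there is a mediator with hopping $\Lambda$ and at most $CP^{3d/2}$ modes per site such that

$$
\|V-U_1\psi\|_\infty\le CU_1e^{-P},\qquad p\le CU_1\tau(\xi)/\Lambda .
$$

*Proof.* Put $M=P\xi$. Periodization gives

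$$
\sum_{m\in\mathbb Z^d}F(r+Mm)=\sum_q\gamma_qe^{iq\cdot r},\qquad\gamma_q=M^{-d}\hat F(q),
$$

where $q$ runs over $(2\pi/M)\mathbb Z^d\cap[-\pi,\pi)^d$.

Take $r$ with nonnegative coordinates, and multiply by $e^{-|r|_1/\xi}$. The right-hand side becomes $\sum_q\gamma_qw_{s(q)}(r)$ with $s_\mu(q)=1-i\xi q_\mu$. On the left, the term $m=0$ is $f(r)$. For $m\ne0$ we have $|r|_1+|r+Mm|_1\ge M$, so the other terms total at most

$$
Ce^{-P}\sum_me^{-|r+Mm|_1/\xi}\le Ce^{-P}.
$$

Both $f$ and $w_s$ are even in each coordinate. Hence $\|f-\sum_q\gamma_qw_{s(q)}\|_\infty\le Ce^{-P}$ on all of $\mathbb Z^d$.

The points $\xi q$ lie on a grid of spacing $2\pi/P$, and $|\gamma_q|\le CP^{-d}e^{-|\xi q|^2/2}$. It follows that

$$
\sum_q|\gamma_q|\prod_\mu|s_\mu(q)|\le C,\qquad\sum_{|\xi q|^2>4P}|\gamma_q|\le Ce^{-P}.
$$

We keep the at most $CP^{3d/2}$ terms with $|\xi q|^2\le4P$, and stack the units of Lemma 2 with $\gamma=U_1\gamma_q$. Since $f$ is real, $\mathcal Y*\mathcal Y*f=\psi$, and convolution with $\mathcal Y$ does not increase the supremum norm, the result follows. ∎

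### 3.4 Assembling the power law

*Proof of Theorem 1.* For $r\ne0$,

$$
|r|^{-\alpha}=c_\alpha\int_0^\infty\sigma^{-\alpha-1}e^{-|r|^2/4\sigma^2}d\sigma,\qquad c_\alpha^{-1}=2^{\alpha-1}\Gamma(\alpha/2).
$$

We can therefore write $U=U_1\sum_{j\ge0}2^{-j\alpha}\psi_j$, where

$$
\psi_j(r)=c_\alpha2^{j\alpha}\int_{2^j}^{2^{j+1}}\sigma^{-\alpha-1}e^{-|r|^2/4\sigma^2}d\sigma\qquad(j\ge1).
$$

The remainder $\psi_0$ contains the integral over $\sigma\le2$ and the adjustment that makes $U(0)=0$. It is even in each coordinate and bounded by $Ce^{-|r|^2/32}$, so it satisfies Eq. (7) with $\xi=1$.

For $j\ge1$, set $\xi=2^j$. It suffices to verify Eq. (7) uniformly for the Gaussians $e^{-|r|^2/4\sigma^2}$ with $\sigma\in[\xi,2\xi]$.

The first bound holds because finite differences are averages of derivatives, and each derivative brings a factor $1/\xi$ times a polynomial in $r/\xi$.

For the second bound, note that multiplying the Gaussian by $e^{\sum_\mu r_\mu/\xi}$ shifts its center and multiplies it by $e^{d\sigma^2/\xi^2}\le e^{4d}$. By Poisson summation, the Fourier transform of the product is bounded on $[-\pi,\pi]^d$ by

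$$
C\xi^d\sum_me^{-\xi^2|q+2\pi m|^2}\le C\xi^de^{-\xi^2|q|^2}.
$$

After conjugation by the exponential weight, $\Delta$ has symbol $\sum_\mu[2\cosh(iq_\mu-1/\xi)-2]$. The operator $(1-\xi^2\Delta)^2$ thus contributes a factor at most $C(1+\xi^2|q|^2)^2$, which proves Eq. (7).

Now choose $P=\lceil\ln S\rceil$. For every $j$ with $2^j\le\xi_S$, take the mediator of Lemma 3 for $\psi_j$, multiply its coupling by $2^{-j\alpha/2}$, and stack the results. This uses at most $C(\ln S)^{1+3d/2}$ modes per site. Since $\|\psi_j\|_\infty\le C$, we obtain

$$
\|V-U\|_\infty\le CU_1\mathcal E(S),\qquad\Big(1+\frac\kappa{U_1}\Big)p\le\frac CS\sum_{2^j\le\xi_S}2^{-j\alpha}\tau(2^j).
$$

The ratio $\tau(\xi)/\xi^{\alpha_c}$ is nondecreasing and at most $\sqrt{1+\ln\xi}$. The last sum is therefore at most

- $C$, if $\alpha>\alpha_c$;
- $CS\xi_S^{-\alpha}$, if $\alpha<\alpha_c$;
- $CS\xi_S^{-\alpha}\ln S$, if $\alpha=\alpha_c$.

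Lemma 1 gives the stated error. Finally, $\|h\|\le C\Lambda$ and $\|g\|\le\|h\|\sqrt p\le C\Lambda$. ∎

## 4 Limits of local mediators

### 4.1 What an accurate simulation implies

We now allow any local mediator and take $N=2$, $J=W=0$. An atom at $x$ generates a field $\beta_x$ that obeys

$$
i\dot\beta_x=(h-i\kappa/2)\beta_x+g_x,\qquad\beta_x(0)=0. \tag{8}
$$

Let $b_x$ collect the field that is present at time $t$ and the field that has been lost, so that

$$
\langle b_x,b_y\rangle=\langle\beta_x(t),\beta_y(t)\rangle+\kappa\int_0^t\langle\beta_x,\beta_y\rangle\,ds .
$$

The interaction phase of two atoms is

$$
\Theta_{xy}(t)=\operatorname{Re}\int_0^t\left(\langle g_x,\beta_y\rangle+\langle g_y,\beta_x\rangle\right)ds .
$$

**Lemma 4.** If $\varepsilon(t)\le\varepsilon\le1/2$, then for all $x\ne y$,

$$
\|b_x\|^2\le4\varepsilon,\qquad\operatorname{dist}\big(\Theta_{xy}(t)-tU(x-y),\,2\pi\mathbb Z\big)\le8\varepsilon .
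$$

*Proof.* For a configuration $n=\{x,y\}$, put $\beta_n=\beta_x+\beta_y$ and $b_n=b_x+b_y$. In the master equation, the block between configurations $n$ and $m$ stays proportional to $e^{a^\dagger(\beta_n)}|0\rangle\langle0|e^{a(\beta_m)}$. Solving for its prefactor and taking the trace shows that the atomic coherence is multiplied by

$$
\Gamma_{nm}=\exp\left[i(\theta_n-\theta_m)+i\operatorname{Im}\langle b_m,b_n\rangle-\tfrac12\|b_n-b_m\|^2\right].
$$

Here $\theta_n=\theta_x+\theta_y-\Theta_{xy}$, with $\theta_x=-\operatorname{Re}\int_0^t\langle g_x,\beta_x\rangle ds$.

Let $U_n=U(x-y)$. The initial state $(|n\rangle+|m\rangle)/\sqrt2$ gives $|\Gamma_{nm}-e^{-it(U_n-U_m)}|\le\varepsilon$. Hence $\|b_n-b_m\|^2\le-2\ln(1-\varepsilon)\le4\varepsilon$, and the phase of $\Gamma_{nm}$ is correct to within $2\varepsilon$ modulo $2\pi$.

Expand the propagator of Eq. (8) in powers of the hopping. Its block between sites $x$ and $z$, over any time interval of length at most $t$, is bounded by $\sum_{k\ge|x-z|_1}(2d\Lambda t)^k/k!$. Thus $\langle b_x,b_z\rangle$ and $\Theta_{xz}$ tend to zero, uniformly, as $|x-z|\to\infty$.

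Send four auxiliary sites $z,z',w,w'$ far from $x$, $y$ and one another, and let $m=\{w,w'\}$. The choice $n=\{x,z\}$ gives $\|b_x\|^2\le4\varepsilon$. Next, add the phase conditions for $n=\{x,y\}$ and $\{z,z'\}$, and subtract those for $\{x,z\}$ and $\{y,z'\}$. All one-atom phases cancel, and the second claim remains in the limit. ∎

In both proofs below we may assume that $\varepsilon$ is smaller than a fixed constant. Define

$$
I=\sup_x\int_0^T\|\beta_x\|^2dt .
$$

If the error is at most $\varepsilon$ throughout $[0,T]$, Lemma 4 gives $I\le4\varepsilon\min(T,1/\kappa)$, and hence

$$
\Lambda I\le8S\varepsilon. \tag{9}
$$

If only $\varepsilon(T)\le\varepsilon$ is known, we still have $\Lambda I\le4\varepsilon\Lambda/\kappa$.

### 4.2 Arbitrary driving

*Proof of Theorem 2.* We express the interaction phase as a current that crosses the region between the atoms. Let $X$ be multiplication by a real bounded function of the site. Differentiate $\langle\beta_x,X\beta_y\rangle$ using Eq. (8), and integrate up to $T$:

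$$
\langle b_x,Xb_y\rangle=i\int_0^T\Big(\langle\beta_x,[h,X]\beta_y\rangle+X(x)\langle g_x,\beta_y\rangle-X(y)\langle\beta_x,g_y\rangle\Big)dt. \tag{10}
$$

The on-site blocks of $h$ commute with $X$, so they play no role.

Fix an integer $\ell\ge1$. We choose $\chi:\mathbb Z^d\to[0,1]$ with $\chi(0)=1$, with $\chi(r)=0$ for $|r|_\infty\ge\ell$, and with

$$
\mathcal D:=\sum_{\text{bonds }zz'}|\chi(z)-\chi(z')|^2\le\frac C{R(\ell)} .
$$

For $d=1$, take $\chi=(1-|r|/\ell)_+$. For $d=3$, take $\chi=\delta_0$. For $d=2$, take

$$
\chi=\Big(1-\frac{\ln(1+|r|_\infty)}{\ln(1+\ell)}\Big)_+ .
$$

In this last case, $4(2k+1)$ bonds join the shells $|r|_\infty=k$ and $k+1$, and $\chi$ changes across them by at most $1/[(1+k)\ln(1+\ell)]$. Summing over $k<\ell$ gives the required bound.

Put $\chi_x=\chi(\cdot-x)$. For any field $\beta$, the Cauchy–Schwarz inequality gives

$$
\|[h,\chi_x]\beta\|^2\le2d\Lambda^2\sum_z\sum_{z':|z'-z|=1}|\chi_x(z')-\chi_x(z)|^2\,\|\beta(z')\|^2 .
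$$

Summing over all translates yields

$$
\sum_x\|[h,\chi_x]\beta\|^2\le4d\Lambda^2\mathcal D\,\|\beta\|^2. \tag{11}
$$

Take $y=0$ and $x$ in the box $\mathcal B=\{\ell,\dots,2\ell-1\}^d$. The function $X=2\chi_x-1$ satisfies $X(x)=1$, $X(0)=-1$ and $|X|\le1$. The imaginary part of Eq. (10), together with Lemma 4, gives

$$
|\Theta_{x0}(T)|\le4\varepsilon+2\int_0^T\|\beta_x\|\,\|[h,\chi_x]\beta_0\|\,dt .
$$

Averaging over $x\in\mathcal B$, and using Cauchy–Schwarz and Eq. (11), we find

$$
\ell^{-d}\sum_{x\in\mathcal B}|\Theta_{x0}(T)|\le4\varepsilon+4\Lambda I\sqrt{d\,\mathcal D/\ell^d}\le4\varepsilon+\frac{C\Lambda I}{\tau(\ell)} .
$$

On the other hand, $TU(x)\in[(4\ell)^{-\alpha},1]$ on $\mathcal B$. Lemma 4 then gives $|\Theta_{x0}(T)|\ge(4\ell)^{-\alpha}-8\varepsilon$. Combining both bounds with Eq. (9),

$$
\varepsilon\ge\frac{c\,\ell^{-\alpha}}{1+S/\tau(\ell)} .
$$

The choices $\ell=1$ and $\ell=\lceil\xi_S\rceil$ give $\varepsilon\ge c/S$ and $\varepsilon\ge c\,\xi_S^{-\alpha}$, respectively. For the final-time statement, the same argument applies with $S$ replaced by $\Lambda/\kappa$. ∎

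### 4.3 Band-edge mediators

*Proof of Theorem 3.* Put $\zeta_j(q)=T(\omega_j(q)-i\kappa/2)$. The solution of Eq. (8) for an atom at the origin is

$$
\hat\beta_j(q,sT)=-g_jT\,\frac{1-e^{-i\zeta_js}}{\zeta_j}.
$$

On the half-plane $\operatorname{Im}\zeta\le0$,

$$
\int_0^1\left|\frac{1-e^{-i\zeta s}}{\zeta}\right|^2ds\ge\frac c{1+|\zeta|^2}.
$$

Indeed, the left side is continuous and positive, and it is at least $(1-2/|\zeta|)^2/|\zeta|^2$ for $|\zeta|\ge2$. Therefore

$$
I\ge cT^3\sum_j|g_j|^2\left\langle(1+|\zeta_j|^2)^{-1}\right\rangle. \tag{12}
$$

For two atoms separated by $\ell$ sites along the first axis, the average of $\Theta(t)$ over $[0,T]$ is

$$
\bar\Theta=2T^2\sum_j|g_j|^2\operatorname{Re}\left\langle\cos(\ell q_1)\,\Phi(\zeta_j)\right\rangle,\qquad\Phi(\zeta)=-\frac1{2\zeta}-\frac i{\zeta^2}+\frac{1-e^{-i\zeta}}{\zeta^3}.
$$

The function $\Phi$ is entire, and $|\Phi'|+|\zeta\Phi''|\le C/(1+|\zeta|^2)$ for $\operatorname{Im}\zeta\le0$. A cosine band that does not change sign satisfies $|\partial_{q_1}\omega_j|^2\le4\Lambda|\omega_j|$ and $|\partial_{q_1}^2\omega_j|\le2\Lambda$. Hence

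$$
|\partial_{q_1}^2\Phi(\zeta_j)|\le\frac{C\Lambda T}{1+|\zeta_j|^2}.
$$

Integrating twice by parts and using Eqs. (12) and (9) gives $\ell^2|\bar\Theta|\le C\Lambda I\le CS\varepsilon$.

The difference $\Theta(t)-tU_1\ell^{-\alpha}$ is continuous and starts at zero. By Lemma 4, it stays within $8\varepsilon$ of zero, so $\bar\Theta\ge\ell^{-\alpha}/2-8\varepsilon$. Taking $\ell=\lceil\sqrt S\rceil$ completes the proof. ∎

### 4.4 Summary of the scalings

Table 1 collects the results for fixed $N$, times $t\le1/U_1$ and tunneling $J\le U_1$.

| Interaction | Band-edge error, at least | Optimal error |
|---|---|---|
| $d=1$, $\alpha<1$ | $S^{-\alpha/2}$ | $S^{-\alpha}$ |
| $d=2$, $\alpha<1$ | $S^{-\alpha/2}$ | $(S/\sqrt{\ln S})^{-\alpha}$ |
| $d=3$, $\alpha<3/2$ | $S^{-\alpha/2}$ | $S^{-2\alpha/3}$ |
| $\alpha>\alpha_c$ | $S^{-\min(1,\alpha/2)}$ | $S^{-1}$ |
| $\alpha=\alpha_c$ | $S^{-\alpha/2}$ | between $\mathcal E(S)$ and $\mathcal E(S)\ln S$ |

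**Table 1.** Worst-case simulation error, up to constant factors. The last column is the optimum over all local mediators.

## 5 Quantum simulation with the optimal mediator

### 5.1 Chemistry-related Hamiltonians

For fermions in three dimensions, with $\alpha=1$ and $W$ the nuclear attraction, Eq. (1) is the lattice electronic Hamiltonian of Refs. [1–3]. For fixed $N$ and $J/U_1$, Theorems 1 and 2 show that an error $\varepsilon$ over the interaction time requires, and is achieved with, $S$ of order $\varepsilon^{-3/2}$. Band-edge mediators need at least order $\varepsilon^{-2}$. For the $1/r$ repulsion in a plane, the requirement drops from $\varepsilon^{-2}$ to $\varepsilon^{-1}$, up to logarithms.

In three dimensions, a much simpler device suffices if one accepts the lattice Coulomb potential

$$
U(r)=4\pi U_1\left\langle e^{iq\cdot r}/\lambda(q)\right\rangle,
$$

which approaches $U_1/|r|$ at large distance. Take $h=-\Lambda L$ with $\xi=S^{2/3}$, so that $\tau=S$. Writing $a_x$ for the vertex modes and $a_{x,\mu}$ for the edge modes, the simulator is

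$$
\begin{aligned}
H={}&H_{\rm a}-\frac\Lambda S\sum_xa_x^\dagger a_x+\frac\Lambda{S^{1/3}}\sum_{x,\mu}a_{x,\mu}^\dagger a_{x,\mu}\\
&-\Lambda\sum_{x,\mu}\left[a_{x,\mu}^\dagger(a_x-a_{x+\hat\mu})+\text{H.c.}\right]+g_0\sum_xn_x(a_x+a_x^\dagger),
\end{aligned}
$$

with $g_0^2=2\pi U_1\Lambda S^{1/3}$. It has four modes per site and no global mode.

Equation (4) gives the repulsive potential $\hat V=4\pi U_1/(\lambda+\xi^{-2})$. Thus

$$
\|V-U\|_\infty\le4\pi U_1\left\langle\frac{\xi^{-2}}{\lambda(\lambda+\xi^{-2})}\right\rangle\le CU_1S^{-2/3}.
$$

Equation (5) gives $p\le Cg_0^2/\Lambda^2$, so $(1+\kappa/U_1)p\le CS^{-2/3}$. By Lemma 1,

$$
\varepsilon(t)\le CN^2\left[(1+Jt)^2+U_1t\right]S^{-2/3}.
$$

This rate is optimal as $S\to\infty$. The proof of Theorem 2 applies to this target too, since at $\ell=\lceil\xi_S\rceil$ it uses only the large-distance behavior of $U$.

### 5.2 Spin models

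The mediator of Theorem 1 also generates the exchange interaction $\frac12\sum_{i\ne j}U(x_i-x_j)\sigma_i^+\sigma_j^-$ among $N$ pinned emitters, when the coupling is $\sum_i\sigma_i^-a^\dagger(g_{x_i})+\text{H.c.}$

To see this, repeat the proof of Lemma 1 with

$$
Z=\exp\Big[-\sum_i\sigma_i^-a^\dagger(\phi_{x_i})\Big]\iota,\qquad H_{\rm e}=-\sum_{i,j}\langle g_{x_i},h_\kappa^{-1}g_{x_j}\rangle\sigma_i^+\sigma_j^- .
$$

The identity $H_\kappa Z=(H_{\rm e}\otimes1)Z$ still holds because the operators $\sigma_i^-$ commute, and the bound on $\eta$ is unchanged. Now $\|K\|\le2\eta\|H_{\rm e}\|\le C\eta N^2U_1$. The error is therefore at most $CN^6(1+U_1t)^2\mathcal E(S)$, with the same additional logarithm at $\alpha=\alpha_c$. This holds for any number of spin excitations.

## 6 Conclusions and perspective

We have shown that a static nearest-neighbor medium can generate any isotropic power law among itinerant atoms, with an error that does not depend on the lattice size. Its range is optimal among all local, linear, number-conserving mediators. In one dimension this range is set by the light cone of the mediator. In two and three dimensions it is shorter, because the field of one atom must reach many possible partners while staying weakly populated.

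Several questions remain open.

- At $\alpha=\alpha_c$, which includes the planar Coulomb problem, our bounds differ by a factor $\ln S$.
- We have not optimized the number of bands or the dependence on $N$. The error concerns the full atomic state, and local observables at finite density require a separate analysis.
- The model includes mediator loss, but not fabrication disorder or scattering of the pump into free space.
- Theorem 2 does not cover nonlinear media, initially squeezed or populated fields, or global modes. The relativistic field of Ref. [12] and the cavity-assisted scheme of Refs. [2,3] lie outside its scope. It shows that some resource beyond a local linear medium in its vacuum is necessary to improve the scalings of Table 1.
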